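\documentclass[12pt,a4paper,fleqn]{article}

\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}

\title{Phase co-existence for the dilute clock model via flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of a theorem of Armend\'ariz, Ferrari and Soprano-Loto: on supercritical bond percolation in $\ZZ^d$, $d\geq 2$, the $q$-state clock model almost surely has at least $q$ Gibbs measures at low temperature.
We write the magnetization as a ratio of two sums over flows modulo $q$, and bound it below by a Bernoulli connection probability by sending a unit of flow along an open path.
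The argument needs no reflection of spins, no Holley inequality and no result on the Ising or Potts models.

\medskip
\noindent{\em AMS Mathematics Subject Classification}: 82B20, 82B43, 82B44.

\medskip
\noindent{\em Keywords}: Dilute clock model, phase co-existence, flows, percolation.
\end{abstract}

\section{Introduction}
\parskip 2mm

Fix integers $q,d\geq 2$. A configuration $\sigma$ of the clock model places at each site $x\in\ZZ^d$ an angle $\sigma_x$ from $S:=\{2\pi j/q: j=0,\dots,q-1\}$, a group under addition modulo $2\pi$.
The nearest-neighbour edges $\langle xy\rangle$ carry independent Bernoulli variables $J_{\langle xy\rangle}$ of parameter $p$. The family $J$ is the \emph{disorder}, and $P_p$ is its law.
The energy of $\sigma$ in a finite set $\Lambda\subset\ZZ^d$ is
\[
H_{\Lambda,J}(\sigma):=\sum_{\langle xy\rangle:\,\{x,y\}\cap\Lambda\neq\emptyset}J_{\langle xy\rangle}\big(1-\cos(\sigma_x-\sigma_y)\big).
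\]
For an inverse temperature $\beta>0$ and a configuration $\eta$, let $\mu^\eta_{\Lambda,J}$ be the probability proportional to $e^{-\beta H_{\Lambda,J}}$ on the configurations that agree with $\eta$ outside $\Lambda$.
We denote by $\GG_J$ the set of Gibbs measures, that is, of probabilities $\nu$ on $S^{\ZZ^d}$ such that
\begin{equation}\label{dlr}
\nu(f)=\int\nu(d\eta)\,\mu^\eta_{\Lambda,J}(f)\qquad\text{for all finite $\Lambda$ and all local $f$.}
\end{equation}
Phase co-existence means that $|\GG_J|>1$. Let $p_c$ be the bond percolation threshold of $\ZZ^d$.

Dobrushin's criterion \cite{D68} gives $|\GG_J|=1$ for small $\beta$. For $p=1$ and large $\beta$, Pirogov-Sinai theory \cite{PS75} gives $|\GG_J|\geq q$.
Aizenman, Chayes, Chayes and Newman \cite{ACCN87} proved co-existence in the dilute Ising and Potts models for every $p>p_c$, by comparing the random-cluster measure with Bernoulli percolation.
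Armend\'ariz, Ferrari and Soprano-Loto \cite{AFS15} extended this to the clock model.
They build a random-cluster measure with many-valued edges and compare it with Bernoulli percolation through Holley's inequality. The comparison rests on a combinatorial lemma, proved by reflecting the spins on a recursively grown set of sites.
Cohen-Alloro and Peled \cite{CP20} later derived a closely related inequality from the cluster reflections of Wolff \cite{W89}.
For the $XY$ model, Dario and Garban \cite{DG23} treated all $p>p_c$ using Wells' inequality and renormalization.

We prove the theorem of \cite{AFS15} by passing to Fourier variables, where the comparison with percolation takes a few lines.
Write $\ZZ_q:=\ZZ/q\ZZ$, let $W(a):=e^{-\beta(1-\cos a)}$ be the weight of an edge, and set
\begin{equation}\label{rho}
w(k):=\frac{\sum_{a\in S}W(a)\cos(ka)}{\sum_{a\in S}W(a)}\quad(k\in\ZZ_q),\qquad\quad
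\rho=\rho(\beta):=\min_{k\in\ZZ_q}w(k).
\end{equation}
Then $\rho\leq w(k)\leq 1$. As $\beta\to\infty$ we have $W(a)\to\one[a=0]$, and therefore $\rho(\beta)\to 1$.

\begin{teo}\label{main}
Let $q,d\geq 2$ and $p>p_c$. If $p\,\rho(\beta)>p_c$, then $|\GG_J|\geq q$ for $P_p$-almost every $J$.
In particular, there is $\beta_0=\beta_0(q,d,p)\in(0,\infty)$ such that $P_p(J:|\GG_J|\geq q)=1$ for every $\beta>\beta_0$.
\end{teo}

The last assertion is Theorem 1.1 of \cite{AFS15}. The Appendix shows that one can take
\begin{equation}\label{beta0}
\beta_0=\frac{q^2}{8}\,\log\frac{4p}{p-p_c}.
\end{equation}

The ingredients of the proof are known.
The expansion in flows is classical; see Wu and Wang \cite{WW76} or Dub\'edat \cite{D11}.
The auxiliary uniform variables are those of Edwards and Sokal \cite{ES88}, attached here to flows in place of spins, and changing a flow along a path is the switching idea of Griffiths, Hurst and Sherman \cite{GHS70}.
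The closest earlier construction is the coupling between flows and the random-cluster model, due to Evertz, Erkinger and von der Linden \cite{EEL02} and Grimmett and Janson \cite{GJ09} for the Ising model, and to Zhang, Michel, El\c{c}i and Deng \cite{ZMED20} for the Potts model; see also Hansen, Jiang and Klausen \cite{HJK26}.
The passage to infinite volume follows \cite{ACCN87,AFS15}.
What we add is the observation that this coupling yields a percolation bound for arbitrary positive flow weights, and that this bound is all the clock model requires.
None of these works is used in the proof.

\noindent{\bf Organization of the article.}
Section \ref{finite} states two facts about finite graphs, the flow representation and the percolation bound.
Section \ref{proofs} deduces Theorem \ref{main} and proves the bound.
The Appendix verifies the representation and estimates $\beta_0$.

\section{Clock model and flows in a finite graph}\label{finite}

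Let $(V,\EE)$ be a finite graph with a boundary set $U\subset V$, and fix a vertex $x\in V\setminus U$.
Orient each edge $e$ arbitrarily, from $e^-$ to $e^+$.

\paragraph{The clock model.}
Let $\mu$ be the probability on $\{\sigma\in S^V:\sigma_u=0\text{ for all }u\in U\}$ given by
\[
\mu(\sigma)\propto\prod_{e\in\EE}W(\sigma_{e^-}-\sigma_{e^+}).
\]

\paragraph{Flows.}
A \emph{flow} is any element $n$ of $\ZZ_q^{\EE}$. Its divergence at a vertex $v$ is
\[
\dv n(v):=\sum_{e:\,e^-=v}n_e-\sum_{e:\,e^+=v}n_e\ \in\ZZ_q.
\]
For $k\in\ZZ_q$, the flows with a source of strength $k$ at $x$, and their total weight, are
\[
\FF_k:=\big\{n:\dv n(v)=k\,\one[v=x]\text{ for all }v\in V\setminus U\big\},\qquad
Z_k:=\sum_{n\in\FF_k}\ \prod_{e\in\EE}w(n_e).
\]
No condition is imposed at the vertices of $U$.

\begin{lemma}\label{fourier}
Flow representation.

\noindent For every $k\in\ZZ_q$ we have $\mu(e^{ik\sigma_x})=Z_k/Z_0$. In particular, this expectation is real.
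\end{lemma}

\paragraph{Comparison with percolation.}
Let $B_\rho(x\leftrightarrow U)$ be the probability that an open path joins $x$ to $U$ when the edges of $\EE$ are open independently with probability $\rho$.

\begin{prop}\label{bound}
Percolation bound.

\noindent If the number $\rho$ in \eqref{rho} is positive, then for every $k\in\ZZ_q$,
\begin{equation}\label{key}
\mu(e^{ik\sigma_x})\geq B_\rho(x\leftrightarrow U).
\end{equation}
\end{prop}

Only $k=1$ is needed for Theorem \ref{main}.
Using all $k$ and Fourier inversion, one also obtains an inequality of the form used in \cite{AFS15}: for $a\neq 0$,
\[
\mu(\sigma_x=0)-\mu(\sigma_x=a)=\frac1q\sum_{k\in\ZZ_q}(1-\cos ka)\,\mu(e^{ik\sigma_x})\geq B_\rho(x\leftrightarrow U).
\]

\section{Proofs}\label{proofs}

\paragraph{Proof of Theorem \ref{main}: Phase co-existence.}
Suppose $p\rho>p_c$, so that $0<\rho\leq 1$. Let $J'$ have law $P_\rho$ and be independent of $J$.
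The edgewise product $JJ'$ has law $P_{p\rho}$, so it almost surely has an infinite cluster.
By Fubini's theorem and the countability of $\ZZ^d$, for $P_p$-almost every $J$ there is a site $x$ with
\[
\theta:=P_\rho\big(J':\text{ $x$ lies in an infinite cluster of $JJ'$}\big)>0.
\]
Fix such $J$ and $x$, and let $\Lambda$ be a box containing $x$.
Apply Proposition \ref{bound} with $U$ the outer vertex boundary of $\Lambda$, $V=\Lambda\cup U$, and $\EE$ the set of edges $e$ that meet $\Lambda$ and have $J_e=1$.
Every infinite self-avoiding path from $x$ visits $U$, so for the boundary condition $\eta\equiv 0$ we get
\[
\mu^0_{\Lambda,J}(e^{i\sigma_x})\geq B_\rho(x\leftrightarrow U)\geq\theta.
\]
By compactness, $\mu^0_{\Lambda,J}$ has a weak limit $\nu$ along some sequence of boxes increasing to $\ZZ^d$.
Each equation \eqref{dlr} involves only local functions and holds for the measures in all large boxes, so $\nu\in\GG_J$. Moreover, $m:=\nu(e^{i\sigma_x})\geq\theta>0$.

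The energy depends only on differences of spins. Hence adding $a\in S$ to every spin transforms $\nu$ into a Gibbs measure $\nu_a$, and $\nu_a(e^{i\sigma_x})=e^{ia}m$.
These $q$ numbers are distinct, so $|\GG_J|\geq q$.
Finally, since $\rho(\beta)\to1$, the condition $p\rho(\beta)>p_c$ holds for all large $\beta$.
\qed

\paragraph{Proof of Proposition \ref{bound}: Percolation bound.}
Let $(T_e)_{e\in\EE}$ be independent uniform variables on $[0,1]$, with joint law $\PP$.
Call $e$ \emph{open} if $T_e\leq\rho$, and let $A$ be the event that an open path joins $x$ to $U$. Thus $\PP(A)=B_\rho(x\leftrightarrow U)$.
Call a flow $n$ \emph{allowed} if $T_e\leq w(n_e)$ for every $e$, and let $N_k$ be the number of allowed flows in $\FF_k$.
Since $0<w\leq 1$,
\[
\PP(n\text{ is allowed})=\prod_{e\in\EE}w(n_e),\qquad\text{and so}\qquad\mathbb{E}N_k=Z_k.
\]

Suppose $A$ occurs, and choose an open self-avoiding path from $x$ to $U$.
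Let $g_e=1$ or $-1$ if the path crosses $e$ with or against its orientation, and $g_e=0$ off the path.
Then $g\in\FF_1$, so $n\mapsto n+kg$ is an injection of $\FF_0$ into $\FF_k$.
It changes $n$ only on open edges, where $T_e\leq\rho\leq w(j)$ for every $j\in\ZZ_q$.
It therefore sends allowed flows to allowed flows. This proves
\begin{equation}\label{shift}
N_k\geq N_0\,\one_A.
\end{equation}

Now fix a flow $n$. Conditionally on $n$ being allowed, the variables $T_e$ are independent and uniform on $[0,w(n_e)]$.
The edges are then open independently, with probabilities $\rho/w(n_e)\geq\rho$. Since opening edges preserves $A$,
\begin{equation}\label{mono}
\PP(A\mid n\text{ is allowed})\geq\PP(A).
\end{equation}
Taking expectations in \eqref{shift} and using \eqref{mono},
\[
Z_k\geq\sum_{n\in\FF_0}\PP\big(A\cap\{n\text{ is allowed}\}\big)
\geq\PP(A)\sum_{n\in\FF_0}\PP(n\text{ is allowed})=\PP(A)\,Z_0.
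\]
By Lemma \ref{fourier}, this is \eqref{key}.
\qed

This explains why the combinatorial lemma of \cite{AFS15} is not needed.
An open edge there forces two spins to agree, so opening it removes configurations, and one has to bound the loss.
Here an open edge imposes no constraint on the flow, so there is no loss to bound.

\section{Appendix}

\paragraph{Proof of Lemma \ref{fourier}: Flow representation.}
Since $W$ is even, Fourier inversion on $S$ reads
\begin{equation}\label{inv}
W(a)=c\sum_{k\in\ZZ_q}w(k)e^{-ika},\qquad c:=\frac1q\sum_{b\in S}W(b).
\end{equation}
Using this on every edge and expanding the product,
\[
\prod_{e\in\EE}W(\sigma_{e^-}-\sigma_{e^+})
=c^{|\EE|}\sum_{n\in\ZZ_q^\EE}\ \prod_{e\in\EE}w(n_e)\prod_{v\in V}e^{-i\sigma_v\dv n(v)}.
\]
Multiply by $e^{ik\sigma_x}$ and sum over all $\sigma$ that vanish on $U$.
For $v\notin U$, the sum over $\sigma_v$ equals $q$ if $\dv n(v)=k\,\one[v=x]$, and $0$ otherwise.
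The total is thus $c^{|\EE|}q^{|V\setminus U|}Z_k$.
For $k=0$ this is the normalizing constant of $\mu$, and dividing by it gives the lemma.
\qed

This completes the proof of Theorem \ref{main}. The remaining paragraph concerns only the size of the threshold.

\paragraph{Estimates for $\beta_0$.}
Put $\varepsilon:=\sum_{a\in S\setminus\{0\}}W(a)$ and $s:=e^{-8\beta/q^2}$.
Since $1-\cos a\geq 2a^2/\pi^2$ for $|a|\leq\pi$, we have $\varepsilon\leq 2\sum_{j\geq1}s^{j^2}\leq 2s/(1-s)$. By \eqref{rho},
\[
\rho\geq\frac{1-\varepsilon}{1+\varepsilon}\geq\frac{1-3s}{1+s}\geq 1-4s.
\]
Hence $p\rho>p_c$ as soon as $s<(p-p_c)/(4p)$, which gives \eqref{beta0}.

For fixed $p$ and $q$, the threshold can also be taken to tend to $0$ as $d\to\infty$, as in \cite{AFS15}.
Indeed, the expansion
\[
e^{\beta\cos a}=\sum_{j,l\geq0}\frac{(\beta/2)^{j+l}}{j!\,l!}\,e^{i(j-l)a}
\]
shows that $\rho(\beta)>0$ for every $\beta>0$.
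Being continuous and tending to $1$, the function $\rho$ is bounded away from $0$ on $[b,\infty)$ for each $b>0$.
Since $p_c\to0$ as $d\to\infty$, we may take $\beta_0=b$ when $d$ is large.

The value \eqref{beta0} has order $q^2$, whereas the explicit bound in \cite{AFS15} has order $q^2\log q$.
The gain comes only from the estimate of $\varepsilon$.
The proof in \cite{AFS15} works whenever $p\gamma>p_c$, where $\gamma=(1-W(2\pi/q))/(1+\varepsilon)$, and \eqref{inv} gives
\[
\gamma=\frac1q\sum_{k\in\ZZ_q}w(k)\Big(1-\cos\frac{2\pi k}{q}\Big)\geq\rho,
\]
with equality for $q=2,3$. The threshold implicit in that proof is therefore no larger than ours.

\begin{thebibliography}{ZMED20}

\bibitem[ACCN87]{ACCN87}
M.~Aizenman, J.~T. Chayes, L.~Chayes, and C.~M. Newman.
The phase boundary in dilute and random Ising and Potts ferromagnets.
{\em J. Phys. A}, 20:L313--L318, 1987.

\bibitem[AFS15]{AFS15}
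I.~Armend\'ariz, P.~A. Ferrari, and N.~Soprano-Loto.
Phase transition for the dilute clock model.
{\em Stochastic Process. Appl.}, 125, 2015. arXiv:1404.4071.

\bibitem[CP20]{CP20}
O.~Cohen-Alloro and R.~Peled.
Rarity of extremal edges in random surfaces and other theoretical applications of cluster algorithms.
{\em Ann. Appl. Probab.}, 30, 2020. arXiv:1711.00259.

\bibitem[DG23]{DG23}
P.~Dario and C.~Garban.
Phase transitions for the $XY$ model in non-uniformly elliptic and Poisson-Voronoi environments.
arXiv:2311.16546, 2023.

\bibitem[Dob68]{D68}
R.~L. Dobrushin.
The description of a random field by means of conditional probabilities and conditions of its regularity.
{\em Theory Probab. Appl.}, 13:197--224, 1968.

\bibitem[Dub11]{D11}
J.~Dub\'edat.
Topics on abelian spin models and related problems.
{\em Probab. Surv.}, 8:374--402, 2011.

\bibitem[EEL02]{EEL02}
H.~G. Evertz, H.~M. Erkinger, and W.~von der Linden.
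New cluster method for the Ising model.
In {\em Computer Simulation Studies in Condensed Matter Physics XIV}. Springer, 2002.

\bibitem[ES88]{ES88}
R.~G. Edwards and A.~D. Sokal.
Generalization of the Fortuin-Kasteleyn-Swendsen-Wang representation and Monte Carlo algorithm.
{\em Phys. Rev. D}, 38:2009--2012, 1988.

\bibitem[GHS70]{GHS70}
R.~B. Griffiths, C.~A. Hurst, and S.~Sherman.
Concavity of magnetization of an Ising ferromagnet in a positive external field.
{\em J. Math. Phys.}, 11:790--795, 1970.

\bibitem[GJ09]{GJ09}
G.~Grimmett and S.~Janson.
Random even graphs.
{\em Electron. J. Combin.}, 16:R46, 2009.

\bibitem[HJK26]{HJK26}
U.~T. Hansen, J.~Jiang, and F.~R. Klausen.
A general coupling for Ising models and beyond.
{\em Electron. J. Probab.}, 31, paper 117, 2026. arXiv:2506.10765.

\bibitem[PS75]{PS75}
S.~A. Pirogov and Ya.~G. Sinai.
Phase diagrams of classical lattice systems.
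{\em Teoret. Mat. Fiz.}, 25:358--369, 1975.

\bibitem[Wol89]{W89}
U.~Wolff.
Collective Monte Carlo updating for spin systems.
{\em Phys. Rev. Lett.}, 62:361--364, 1989.

\bibitem[WW76]{WW76}
F.~Y. Wu and Y.~K. Wang.
Duality transformation in a many-component spin model.
{\em J. Math. Phys.}, 17:439--440, 1976.

\bibitem[ZMED20]{ZMED20}
L.~Zhang, M.~Michel, E.~M. El\c{c}i, and Y.~Deng.
Loop-cluster coupling and algorithm for classical statistical models.
{\em Phys. Rev. Lett.}, 125:200603, 2020. arXiv:1909.02719.

\end{thebibliography}

\end{document}
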